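\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\gS}{\mathfrak S}
\newcommand{\ga}{\mathfrak a}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\free}{\mathrm{free}}
\newcommand{\Yq}{Y_{\mathrm q}}
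\newcommand{\Ys}{Y_{\mathrm s}}
\newcommand{\Yc}{Y_{\mathrm c}}
\newcommand{\zq}{z_{\mathrm q}}
\newcommand{\zs}{z_{\mathrm s}}
\newcommand{\zc}{z_{\mathrm c}}
\newcommand{\HS}[1]{\big\|#1\big\|_{\gS^2}}

\title{A short proof of the Hartree limit of Bose gases with shrinking interaction range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liang recently compared the Bose gas on $\bT^2$ and $\bT^3$, at inverse temperature $\lambda$ and interaction range $\lambda^\eta$, with the Hartree measure of the same range. He obtained convergence of the relative free energy and of all reduced density matrices for $\eta<1/2$ and $\eta<1/26$, respectively. We give a shorter proof of a stronger comparison. The arithmetic--geometric mean inequality for singular values shows that the density of the free gas hardly moves in imaginary time. One scalar inequality then handles the free energy and the density matrices together. No entropy, no a priori bound on the interacting state and no stochastic PDE is used. The three-dimensional range becomes $\eta<1/18$.
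\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $d\in\{2,3\}$ and $\bT^d=(\R/2\pi\Z)^d$. The complex $\Phi^4_d$ measure is the renormalized version of the formal expression
$$
 \exp\Big(-\int_{\bT^d}\big(|\nabla\phi|^2+m_0|\phi|^2+\tfrac12|\phi|^4\big)\Big)\,\mathrm D\phi .
$$
It can be reached from a Bose gas in two steps. One first compares the quantum Gibbs state $\Gamma_{\lambda,\eps}$, with inverse temperature $\lambda$ and interaction range $\eps$, to the classical Hartree measure $\nu_\eps$ of the same range. One then lets $\eps\to0$ in the classical theory. This paper concerns the first step, that is, the limits
\begin{equation}\label{eq:limits}
 \boxed{\ \log\frac{Z_{\lambda,\eps}}{Z_\free}-\log z_{0,\eps}\longrightarrow0,
 \qquad
 \HS{k!\lambda^k\Gamma^{(k)}_{\lambda,\eps}-\gamma^{(k)}_{\nu_\eps}}\longrightarrow0
 \quad\text{for all }k\geq1\ }
\end{equation}
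as $\lambda\to0$ with $\eps=\lambda^\eta$. The notation is defined in Section~\ref{sec:setup}.

For a fixed interaction, the problem goes back to \cite{LNR15} and was solved for $d=2,3$ in \cite{LNR21,FKSS22}. A slowly shrinking range was treated for $d=2$ in \cite{FKSS23}. Results for small $\eta$ followed in \cite{NZZ25,JR26,NYZ26}. The closest work is that of Liang \cite{Lia26}, which builds on \cite{Cub26}. He proves a quantitative comparison for general interactions \cite[Theorem~2.8]{Lia26} and deduces \eqref{eq:limits} for $\eta<1/2$ if $d=2$ and $\eta<1/26$ if $d=3$ \cite[Theorems~2.1 and~2.4]{Lia26}.

Liang's proof is the simplest one we know. It bounds the relative entropy between a trial state and the Gibbs state, using the Golden--Thompson and Berezin--Lieb inequalities. Pinsker's inequality and \cite[Lemma~11.4]{LNR21} turn this into a bound at order $k$, provided the density matrices are controlled up to order $2k$. That control takes a separate argument, with a two-copy trace inequality, a particle-insertion bound and a propagation of moments. Finally, bounds on $\gamma^{(k)}_{\nu_\eps}$ are drawn from \cite{FKSS23} for $d=2$ and from the paracontrolled analysis of \cite{NZZ25} for $d=3$.

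We prove all three theorems without these tools. The argument rests on two observations.
\begin{enumerate}
\item In the Feynman--Kac representation, the density at any time is close to the density at time zero, with exponential tails. This holds also in the presence of the $k$ open paths that describe $\Gamma^{(k)}$. It follows from the bound $\|e^{-g}Be^{g}\|_{\gS^s}\leq\cosh(2\|g\|)\|B\|_{\gS^s}$ for $B\geq0$.
\item After completing a square, every Gibbs weight has the form $e^{-Y^2}$, with $Y$ a seminorm of a shifted density. A scalar inequality converts closeness of the $Y$'s into a relative error for the weights. It applies in the same way for every $k\geq0$.
\end{enumerate}
The resulting estimate for density matrices is linear in the error parameter, involves only the order $k$, and does not need a pointwise nonnegative potential. Since it has a power rate, polylogarithmic bounds on $\gamma^{(k)}_{\nu_\eps}$ suffice for \eqref{eq:limits}, and we prove these directly.

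Several ingredients are borrowed. From \cite{Lia26} we keep the coupling of a Poisson configuration with two Gaussian fields, its fluctuation bounds, the identities \eqref{eq:overlap} and \eqref{eq:addition}, and the idea of using moments whose order is the size of the free energy. We reprove what we need. The description of free bosons as a Poisson process with Gaussian intensity goes back to \cite{Mac75}. The path representation is Ginibre's \cite{Gin71}, and it was used for fixed interactions in \cite{FKSS22}. Conjugating a heat semigroup by $e^g$ is a device of Davies \cite{Dav87}, and inequalities like the one in (1) are known in matrix analysis \cite{BK90,Bou06}. Our three-dimensional classical bound is a crude form of the method of Barashkov and Gubinelli \cite{BG20}, which was adapted to Hartree interactions in \cite{Bri,OOT}.

\subsection{Organization of the paper}
Section~\ref{sec:setup} states the results and reduces them to the comparison Theorem~\ref{thm:main} and a classical bound. Section~\ref{sec:strategy} sets up the proof of the comparison. Sections~\ref{sec:weights} and~\ref{sec:fluct} contain the estimates, and Section~\ref{sec:proof} combines them. The classical bound is proved in Appendix~\ref{app}.

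\section{Setup and results}\label{sec:setup}

\subsection{Classical field theory}
Let $h=1-\Delta$ on $L^2(\bT^d;\mathbb C)$. For $q\in\Z^d$ put $e_q(x)=(2\pi)^{-d/2}e^{\mathrm iq\cdot x}$ and $h(q)=\langle q\rangle^2=1+|q|^2$. We write $\|\cdot\|_{\gS^s}$ for Schatten norms and $\|\cdot\|_p$ for $L^p$ norms of random variables. Gaussian fields are centered and circularly symmetric. We use hypercontractivity \cite[Chapter~5]{Jan97}: if $F$ is a polynomial of degree at most $j$ in jointly Gaussian variables, with values in a Hilbert space, or an $L^2$ limit of such polynomials, then
\begin{equation}\label{eq:hyper}
 \|F\|_p\lesssim_j p^{j/2}\|F\|_2,\qquad p\geq2.
\end{equation}

\begin{assumption}\label{ass:w}
The potential is $w(x)=(2\pi)^{-d}\sum_q\widehat w(q)e^{\mathrm iq\cdot x}$, with $\widehat w(q)=\widehat w(-q)\geq0$, $w(0)<\infty$ and $c_0:=\widehat w(0)/(2(2\pi)^d)>0$.
\end{assumption}

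For a real distribution $\varrho$, whose action on $f$ we denote by $\varrho(f)$, define the seminorm
$$
 \|\varrho\|_w^2=\frac12\sum_q\widehat w(q)|\varrho(e_q)|^2 .
$$
Let $\phi$ be the Gaussian field with covariance $h^{-1}$, and let $\mu_0$ be its law. Its Wick square $\varrho_\phi={:}|\phi|^2{:}$ is the limit of $|P\phi|^2-\E|P\phi|^2$ as the Fourier cutoff $P$ is removed. It satisfies $\E|\varrho_\phi(f)|^2=\tr(\bar fh^{-1}fh^{-1})$. Given $\alpha_0,\beta_0\in\R$, set
$$
 \mathcal W_0=\|\varrho_\phi\|_w^2-\alpha_0\varrho_\phi(1)-\beta_0,\qquad
 z_0=\E e^{-\mathcal W_0},\qquad
 \dd\nu_0=z_0^{-1}e^{-\mathcal W_0}\dd\mu_0 .
$$
The operator $\gamma^{(k)}_{\nu_0}=\int|\phi^{\otimes k}\rangle\langle\phi^{\otimes k}|\dd\nu_0$ is defined by its matrix elements in the Fourier basis. It is Hilbert--Schmidt by \eqref{eq:overlap} below.

\subsection{Many-body framework}
On the bosonic Fock space over $L^2(\bT^d)$, the free gas has
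$$
 Z_\free=\tr e^{-\lambda\mathrm d\Gamma(h)}=\prod_q\frac1{1-e^{-\lambda h(q)}},\qquad
 N_q=\frac1{e^{\lambda h(q)}-1},\qquad
 N_\free=\sum_qN_q=(2\pi)^d\rho_0 .
$$
For a configuration $\x=(x_1,\dots,x_n)$, $n\geq0$, let $\varrho_\x=\lambda\sum_j\delta_{x_j}-\lambda\rho_0$. Given $\alpha_\lambda,\beta_\lambda\in\R$, the renormalized interaction acts on each particle sector as multiplication by
$$
 \mathbb W_\lambda(\x)=\|\varrho_\x\|_w^2-\alpha_\lambda\varrho_\x(1)-\beta_\lambda .
$$
The Gibbs state, normalized to have trace one, and its reduced density matrices are
$$
 \Gamma_\lambda=Z_\lambda^{-1}e^{-\lambda\mathrm d\Gamma(h)-\mathbb W_\lambda}=\bigoplus_n\Gamma_{\lambda,n},\qquad
 \Gamma_\lambda^{(k)}=\sum_{n\geq k}\binom nk\tr_{k+1,\dots,n}\Gamma_{\lambda,n}.
$$
Operators on symmetric subspaces are extended by zero.

In the next two models $\widehat w(q)=\widehat v(\eps q)$ with $0<\eps\leq1$, so $w$ is the periodization of $\eps^{-d}v(\cdot/\eps)$. We then write $\Gamma_{\lambda,\eps}$, $Z_{\lambda,\eps}$, $\nu_\eps$ and $z_{0,\eps}$. Hypotheses and counterterms are those of \cite{Lia26}. For any $w$, put
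$$
 E=\frac1{(2\pi)^{2d}}\sum_{q,q'}\frac{\widehat w(q)}{h(q')h(q+q')},
 \qquad\text{so that}\quad \E\|\varrho_\phi\|_w^2=\frac{(2\pi)^d}2E .
$$

\subsection{Two-dimensional model}
Let $0\leq v\in C_c^\infty(\R^2)$ be even, with $\widehat v\geq0$ and $\widehat v(0)=1$. Take
$$
 \alpha_0=\alpha_\lambda=\frac1{(2\pi)^2}\sum_q\frac{\widehat w(q)}{h(q)},\qquad
 \beta_0=\beta_\lambda=\frac{(2\pi)^2}2E .
$$

\begin{theorem}\label{thm:2d}
In this model, \eqref{eq:limits} holds for $\eps=\lambda^\eta$ whenever $0<\eta<1/2$.
\end{theorem}

\subsection{Three-dimensional model}
Let $0\leq v\in L^1(\R^3)$ satisfy $\widehat v(0)=1$ and, for some $\delta_0>0$,
$$
 0\leq\widehat v(\xi)\lesssim\langle\xi\rangle^{-3-\delta_0},\qquad
 |D^j\widehat v(\xi)|\lesssim\langle\xi\rangle^{-j}\quad(j=1,2).
$$
Fix $m\in\R$. Take $\beta_0=\beta_\lambda=0$, $\alpha_0=a_\eps-6b_\eps-m+1$ and $\alpha_\lambda=\alpha_0-e_{\lambda,\eps}$, where
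\begin{gather*}
 a_\eps=\frac1{(2\pi)^3}\sum_q\frac{\widehat w(q)}{h(q)},\qquad
 6b_\eps=\frac1{(2\pi)^6}\sum_{q,q'}\frac{\widehat w(q)^2+\widehat w(q)\widehat w(q')}{h(q)h(q')h(q+q')},\\
 e_{\lambda,\eps}=\lambda\rho_0-\frac{\zeta(3/2)}{(4\pi)^{3/2}\lambda^{1/2}}-C_0-\frac\lambda2w(0),\qquad
 C_0=-\frac1{4\pi}+\sum_{y\in2\pi\Z^3\setminus\{0\}}\frac{e^{-|y|}}{4\pi|y|}.
\end{gather*}

\begin{theorem}\label{thm:3d}
In this model, \eqref{eq:limits} holds for $\eps=\lambda^\eta$ whenever $0<\eta<1/18$.
\end{theorem}

\begin{remark}
We do not revisit the classical limit $\eps\to0$, for which see \cite{FKSS23,NZZ25} and \cite[Section~8]{Lia26}. Together with those results, the two theorems give the local $\Phi^4_d$ limits in the same ranges of $\eta$.
\end{remark}

\subsection{A quantitative comparison}
For general $w$ and counterterms, define
\begin{gather*}
 \sigma^2=\lambda^2N_\free,\qquad
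 \ga=1+E+\alpha_0^2+\alpha_\lambda^2+\sigma^2w(0),\\
 \delta=\ga^{3/2}\sigma\sqrt{w(0)}+\ga^{1/2}|\alpha_\lambda-\alpha_0|+|\beta_\lambda-\beta_0| .
\end{gather*}
Splitting the sums at $h(q)=1/\lambda$ shows that, for $0<\lambda\leq1$,
\begin{equation}\label{eq:sigma}
 \sigma^2\asymp\sum_q\frac{\min\{\lambda,h(q)^{-1}\}}{h(q)}\asymp
 \begin{cases}\lambda\log(2/\lambda),&d=2,\\ \lambda^{1/2},&d=3.\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$ and $0<\lambda\leq1$, and let $w$ satisfy Assumption~\ref{ass:w}. Then
\begin{equation}\label{eq:FE}
 \Big|\log\frac{Z_\lambda}{Z_\free}-\log z_0\Big|\lesssim_{c_0}\delta .
\end{equation}
If $\delta\leq1$, then for all integers $k,L\geq1$,
\begin{align}
 \HS{k!\lambda^k\Gamma_\lambda^{(k)}}&\lesssim_{c_0,k,L}\HS{\gamma_{\nu_0}^{(k)}}+\delta^L,\label{eq:moment}\\
 \HS{k!\lambda^k\Gamma_\lambda^{(k)}-\gamma_{\nu_0}^{(k)}}&\lesssim_{c_0,k}\delta\Big(1+\HS{\gamma_{\nu_0}^{(k)}}\Big).\label{eq:HS}
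\end{align}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~2.8]{Lia26}. That result is stated in terms of
\begin{gather*}
 \mathfrak e=\lambda^2(N_\free+1)w(0)+|\alpha_\lambda-\alpha_0|+|\beta_\lambda-\beta_0|,\qquad
 \ga_1=1+E+\alpha_0^2+\alpha_\lambda^2+\mathfrak e,\\
 \delta_1=\ga_1^2\big(E^{1/2}\mathfrak e^{1/2}+(|\alpha_\lambda|+|\alpha_0|)\sigma+\mathfrak e\big),\qquad
 b_\lambda=\lambda\big(\widehat w(0)\lambda\rho_0+|\alpha_\lambda|\big).
\end{gather*}
It bounds the left side of \eqref{eq:FE} by a multiple of $\delta_1$. For $w\geq0$ and $\delta_1\ll1$, it bounds the left side of \eqref{eq:moment} and the square of the left side of \eqref{eq:HS} by multiples of
$$
 e^{kb_\lambda}\Big(\HS{\gamma^{(k)}_{\nu_0}}+\ga_1^k\delta_1^L\Big)
 \quad\text{and}\quad
 e^{2kb_\lambda}\big(\delta_1^{1/2}+\sigma^2\big)\Big(1+\HS{\gamma^{(2k)}_{\nu_0}}+\ga_1^{2k}\delta_1^L\Big).
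$$
We have $\ga\leq\ga_1$ and $E\gtrsim c_0$, hence $\delta\lesssim_{c_0}\delta_1$. Also $\|\gamma^{(k)}_{\nu_0}\|_{\gS^2}^2\leq\|\gamma^{(2k)}_{\nu_0}\|_{\gS^2}$, by \eqref{eq:overlap} and Jensen's inequality. All three bounds therefore follow.
\end{remark}

To treat the two models we need the following classical fact, proved in Appendix~\ref{app}. It plays no role in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:classical}
In both models, $\|\gamma^{(k)}_{\nu_\eps}\|_{\gS^2}\leq C_k\log^{Ck}(2/\eps)$, with constants independent of $\eps$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:2d} and~\ref{thm:3d}]
The constant $c_0$ is fixed and $w(0)\lesssim\eps^{-d}$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:classical}, it suffices to bound $\delta$ by a positive power of $\lambda$. The sum $\sum_{q'}h(q')^{-1}h(q+q')^{-1}$ is $O(\langle q\rangle^{-2}\log(2+|q|))$ for $d=2$ and $O(\langle q\rangle^{-1})$ for $d=3$.

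For $d=2$ this gives $E+\alpha_0^2\lesssim\log^2(2/\eps)$. Hence $\delta\lesssim\lambda^{1/2-\eta}\log^{7/2}(2/\lambda)$.

For $d=3$ we get $E\lesssim\eps^{-2}$, $a_\eps\lesssim\eps^{-1}$ and $b_\eps\lesssim\log(2/\eps)$. Poisson summation gives
$$
 \lambda\rho_0=\lambda\sum_{j\geq1}\sum_{y\in2\pi\Z^3}(4\pi j\lambda)^{-3/2}e^{-j\lambda-|y|^2/(4j\lambda)}.
$$
For $y=0$ use $\sum_jj^{-3/2}e^{-j\lambda}=\zeta(3/2)-2\sqrt{\pi\lambda}+O(\lambda)$. The remaining terms form a Riemann sum for $C_0+1/(4\pi)$, with error $O(\lambda)$. Thus $|e_{\lambda,\eps}|\lesssim\lambda^{1/2}+\lambda\eps^{-3}$. For $\eta<1/18$ we conclude that $\ga\lesssim\eps^{-2}$ and $\delta\lesssim\lambda^{1/4-9\eta/2}$.
\end{proof}

\section{Proof strategy}\label{sec:strategy}

From now on $0<\lambda\leq1$, and constants may depend on $c_0$. Completing the square in the zero mode gives
\begin{alignat*}{2}
 \mathbb W_\lambda(\x)&=Y(\x)^2-\kappa_\lambda,\qquad& Y(\x)&=\|\varrho_\x-\alpha_\lambda/\widehat w(0)\|_w,\\
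 \mathcal W_0&=\Yc^2-\kappa_0,& \Yc&=\|\varrho_\phi-\alpha_0/\widehat w(0)\|_w,
\end{alignat*}
where $\kappa_\bullet=\beta_\bullet+\alpha_\bullet^2/(4c_0)$. Note that $|\kappa_\lambda-\kappa_0|\lesssim\delta$ and $\E\Yc^2\lesssim E+\alpha_0^2$.

\subsection{The quantum side}
Let $\mathbb B_{\mathbf a,\mathbf b}$ be the unnormalized Brownian bridge measure for the semigroup $e^{-t\lambda\sum_jh_j}$, on paths $\omega=(\omega_j(t))_{0\leq t\leq1}$ from $\mathbf a$ to $\mathbf b$. For $k\geq0$ and a real function $F(\x,\omega)$, define a kernel on $(\bT^d)^k$ by
$$
 \sT_k[F](\y;\y')=\frac{\lambda^k}{Z_\free}\sum_{n\geq0}\frac1{n!}\sum_{\pi\in S_{n+k}}
 \int_{(\bT^d)^n}\!\dd\x\int F(\x,\omega)\dd\mathbb B_{(\y,\x),\pi(\y',\x)}(\omega).
$$
For $k=0$ this is the expectation under a probability measure. Put
$$
 \Yq^2=\int_0^1Y(\omega(t))^2\dd t,\qquad \Ys=Y(\x),\qquad \zq=\sT_0[e^{-\Yq^2}].
$$
The subscripts stand for quantum, static and classical. The function $Y$ is bounded and continuous on each sector. The Feynman--Kac formula and $k!\binom{n+k}k/(n+k)!=1/n!$ give
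\begin{equation}\label{eq:quantum}
 Z_\lambda/Z_\free=e^{\kappa_\lambda}\zq,\qquad
 k!\lambda^k\Gamma_\lambda^{(k)}=\zq^{-1}\,\sT_k[e^{-\Yq^2}].
\end{equation}

\subsection{The classical side}
Let $\sC=\lambda(e^{\lambda h}-1)^{-1}$ and $\sD=h^{-1}-\sC$. Since $0\leq t^{-1}-(e^t-1)^{-1}\leq1$, we have $0\leq\sD\leq\lambda$. As in \cite{Lia26}, write $\phi=u+\chi$, where $u$ and $\chi$ are independent Gaussian fields with covariances $\sC$ and $\sD$. The field $u$ is smooth. Given $(u,\chi)$, let $\x$ be a Poisson process on $\bT^d$ with intensity $|u|^2/\lambda$. Thus $\Ys=Y(\x)$ is also defined on this probability space. For a real random variable $F\in L^2$, put
$$
 \sS_k[F]=\E\big[F\,|\phi^{\otimes k}\rangle\langle\phi^{\otimes k}|\big].
$$
With $\zs=\E e^{-\Ys^2}$ and $\zc=\E e^{-\Yc^2}$, we have
\begin{equation}\label{eq:classical}
 z_0=e^{\kappa_0}\zc,\qquad\gamma^{(k)}_{\nu_0}=\zc^{-1}\,\sS_k[e^{-\Yc^2}].
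\end{equation}

Let $(F',\phi')$ be an independent copy of $(F,\phi)$. Because $\tr h^{-2}<\infty$, the overlap $\langle P\phi,P\phi'\rangle$ converges in $L^2$ as the Fourier cutoff $P$ is removed. By \eqref{eq:hyper} it converges in every $L^p$, and its limit $Q$ satisfies $\|Q\|_p\lesssim p$. The squared Hilbert--Schmidt norm of $P^{\otimes k}\sS_k[F]P^{\otimes k}$ equals $\E[FF'|\langle P\phi,P\phi'\rangle|^{2k}]$. Therefore
\begin{equation}\label{eq:overlap}
 \HS{\sS_k[F]}^2=\E\big[FF'|Q|^{2k}\big]\lesssim_k\|F\|_2^2 .
\end{equation}

Both maps $T=\sT_k$ and $T=\sS_k$ are linear and satisfy
\begin{equation}\label{eq:monotone}
 |F|\leq G\quad\Longrightarrow\quad\HS{T[F]}\leq\HS{T[G]}.
\end{equation}
For $\sT_k$ this holds pointwise for the kernels. For $\sS_k$ it follows from \eqref{eq:overlap}. The proof of Theorem~\ref{thm:main} is the chain
\begin{equation}\label{eq:chain}
 \sT_k[e^{-\Yq^2}]\ \approx\ \sT_k[e^{-\Ys^2}]\ \approx\ \sS_k[e^{-\Ys^2}]\ \approx\ \sS_k[e^{-\Yc^2}].
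\end{equation}
The middle step is Lemma~\ref{lem:link}. The outer steps both use Lemma~\ref{lem:stability}, with Propositions~\ref{prop:time} and~\ref{prop:static} as input.

\section{Comparison of weights}\label{sec:weights}

\begin{lemma}\label{lem:stability}
Let $T$ be $\sT_k$ or $\sS_k$. Let $Y_1,Y_2\geq0$ be measurable, $p\geq1$ and $\theta,b>0$. If
$\|T[(\sqrt p\,|Y_1-Y_2|)^p]\|_{\gS^2}\leq\theta^pb$, then
$$
 \HS{T[e^{-Y_2^2}]-T[e^{-Y_1^2}]}\leq\theta e^\theta\Big(\HS{T[e^{-Y_1^2}]}+b\Big).
$$
\end{lemma}

\begin{proof}
Put $a_i=e^{-Y_i^2/p}$ and $t=|Y_1-Y_2|/\sqrt p$. The function $y\mapsto e^{-y^2/p}$ has Lipschitz constant at most $p^{-1/2}$, so $|a_1-a_2|\leq t$. Using convexity of $a\mapsto a^p$ twice, we get for $s>0$
$$
 |a_2^p-a_1^p|\leq(a_1+t)^p-a_1^p\leq(1+s)^{p-1}\big(a_1^p+s(t/s)^p\big)-a_1^p .
$$
Take $s=\theta/p$ and use $e^\theta-1\leq\theta e^\theta$. This gives
$$
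 \big|e^{-Y_2^2}-e^{-Y_1^2}\big|\leq\theta e^\theta\Big(e^{-Y_1^2}+\theta^{-p}(\sqrt p\,|Y_1-Y_2|)^p\Big).
$$
Now apply \eqref{eq:monotone}.
\end{proof}

\begin{lemma}\label{lem:link}
Let $F\geq0$ be a bounded symmetric function of $\x$ alone. Then $\sT_0[F]=\E F$, and for $k\geq1$,
$$
 \HS{\sT_k[F]}\leq\HS{\sS_k[F]},\qquad
 \HS{\sS_k[F]-\sT_k[F]}\lesssim_k\|\sD\|_{\gS^2}\Big(\E F+\HS{\sS_k[F]}\Big).
$$
\end{lemma}

\begin{proof}
By the definition of a Poisson process, $\E[F|u^{\otimes k}\rangle\langle u^{\otimes k}|]$ has the kernel
$$
 \sum_{n\geq0}\frac1{n!\lambda^n}\int F(\x)\,
 \E\Big[e^{-\|u\|^2/\lambda}\,u^{\otimes(n+k)}(\y,\x)\,\overline{u^{\otimes(n+k)}(\y',\x)}\Big]\dd\x .
$$
The weight $e^{-\|u\|^2/\lambda}$ has mean $\prod_q(1+N_q)^{-1}=Z_\free^{-1}$. It changes the covariance of $u$ into $(\sC^{-1}+\lambda^{-1})^{-1}=\lambda e^{-\lambda h}$. By Wick's theorem, the kernel is therefore $\sT_k[F](\y;\y')$, for every $k\geq0$.

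Next we average over $\chi$, which is independent of $(u,\x)$. For a trigonometric polynomial $\psi$,
$$
 \E_\chi|\langle\psi,u+\chi\rangle|^{2k}=\sum_{j=0}^k\binom kj^2j!\,|\langle\psi,u\rangle|^{2(k-j)}\langle\psi,\sD\psi\rangle^j .
$$
Let $\Pi$ be the projection onto symmetric tensors. Polarization gives
\begin{equation}\label{eq:addition}
 \sS_k[F]=\sT_k[F]+\sum_{j=1}^k\binom kj^2j!\;\Pi\big(\sT_{k-j}[F]\otimes\sD^{\otimes j}\big)\Pi .
\end{equation}
All terms are positive operators, which proves the first inequality. For $j\leq k$, the bound $|Q|^{2j}\leq1+|Q|^{2k}$ in \eqref{eq:overlap} then yields $\|\sT_j[F]\|_{\gS^2}\leq\|\sS_j[F]\|_{\gS^2}\leq\E F+\|\sS_k[F]\|_{\gS^2}$. Since $\|\sD\|_{\gS^2}\leq\|h^{-1}\|_{\gS^2}$, the second inequality follows from \eqref{eq:addition}.
\end{proof}

\section{Fluctuation estimates}\label{sec:fluct}

Let $\mathfrak m$ be the probability measure that gives weight $\widehat w(q)/(2(2\pi)^dw(0))$ to each of the functions $\cos(q\cdot x)$ and $\sin(q\cdot x)$, $q\in\Z^d$. Then $\|\varrho\|_w^2=w(0)\int\varrho(f)^2\dd\mathfrak m(f)$, and so
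\begin{equation}\label{eq:jensen}
 \|\varrho\|_w^p\leq w(0)^{p/2}\int|\varrho(f)|^p\dd\mathfrak m(f),\qquad p\geq2.
\end{equation}
It thus suffices to test against one real smooth $f$ with $|f|\leq1$, which we fix. We pass from exponential moments to moments by
\begin{equation}\label{eq:exp}
 |R|^p\leq(2\sigma p)^p\big(e^{R/(2\sigma)}+e^{-R/(2\sigma)}\big).
\end{equation}
Put $\tau=(\lambda/(2\sigma))^2=1/(4N_\free)$. The zero mode gives $\lambda N_\free\geq1/2$, so $\tau\leq\lambda/2$.

\subsection{Motion in imaginary time}

\begin{proposition}\label{prop:time}
For $k\geq0$ and $p\geq2$, we have $\HS{\sT_k[|\Yq-\Ys|^p]}\leq C_k\big(2p\sigma\sqrt{w(0)}\big)^p$.
\end{proposition}

\begin{proof}
The triangle inequality and Jensen's inequality give $|\Yq-\Ys|^p\leq\int_0^1\|\varrho_{\omega(t)}-\varrho_\x\|_w^p\dd t$. Fix $0<t<1$ and let $R=(\varrho_{\omega(t)}-\varrho_\x)(f)$. By \eqref{eq:jensen} and \eqref{eq:exp}, and since $f$ may be replaced by $-f$, it suffices to prove
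\begin{equation}\label{eq:goal}
 \HS{\sT_k[e^{R/(2\sigma)}]}\leq C_k .
\end{equation}

\noindent\textbf{Step 1: Reduction to one particle.}
Let $g=\sqrt\tau f/2$. The paths start at $(\y,\x)$ and end at a permutation of $(\y',\x)$. Hence
$$
 \frac R{2\sigma}\leq k+\sum_{j=1}^{n+k}\big[2g(\omega_j(t))-g(\omega_j(0))-g(\omega_j(1))\big].
$$
Integrating the exponential of the $j$-th summand over its bridge gives the positive kernel of
$$
 K=\big(e^{-g}e^{-t\lambda h}e^{g}\big)\big(e^{g}e^{-(1-t)\lambda h}e^{-g}\big).
$$
Each permutation in the definition of $\sT_k$ splits into closed cycles and $k$ open chains from $\y$ to $\y'$. Summing these nonnegative terms, as for the ideal gas, gives
\begin{equation}\label{eq:cycles}
 \sT_k[e^{R/(2\sigma)}](\y;\y')\leq\frac{e^k}{Z_\free}\exp\Big(\sum_{j\geq1}\frac{\tr K^j}j\Big)
 \sum_{\pi\in S_k}\prod_{i=1}^k\Big(\lambda\sum_{j\geq1}K^j\Big)(y_i,y'_{\pi(i)}).
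\end{equation}

\noindent\textbf{Step 2: Schatten norms of $K$.}
By \cite{BK90}, the singular values of compact operators satisfy $2s_j(A_1^*A_2)\leq s_j(A_1A_1^*+A_2A_2^*)$. For compact $B\geq0$, take $A_1=B^{1/2}e^{-g}$ and $A_2=B^{1/2}e^g$. Then
$$
 s_j(e^{-g}Be^g)\leq s_j\big(B^{1/2}\cosh(2g)B^{1/2}\big)\leq\cosh(\sqrt\tau)\,s_j(B)\leq e^{\tau/2}s_j(B).
$$
The loss is quadratic in $g$, and this is the key point. Apply this to both factors of $K$. H\"older's inequality with exponents $s/t$ and $s/(1-t)$ gives $\|K\|_{\gS^s}\leq e^\tau\|e^{-\lambda h}\|_{\gS^s}$ for all $s\geq1$. Taking $s=j$ and $s=2j$, and recalling $\tau\leq\lambda/2$, we obtain
$$
 \tr K^j\leq\tr e^{j(\tau-\lambda h)},\qquad\|K^j\|_{\gS^2}\leq\|e^{-j\lambda h/2}\|_{\gS^2}.
$$

\noindent\textbf{Step 3: Summation.}
Since $(e^\tau-1)N_\free\leq2\tau N_\free=1/2$,
$$
 \frac1{Z_\free}\exp\Big(\sum_j\frac{\tr K^j}j\Big)
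 \leq\prod_q\frac{1-e^{-\lambda h(q)}}{1-e^{\tau-\lambda h(q)}}
 =\prod_q\frac1{1-(e^\tau-1)N_q}\leq2 .
$$
Since $d<4$,
$$
 \lambda\sum_j\|K^j\|_{\gS^2}\leq\int_0^\infty\|e^{-sh/2}\|_{\gS^2}\dd s
 \lesssim\int_0^\infty e^{-s/2}(1+s^{-d/4})\dd s<\infty .
$$
Inserting both bounds in \eqref{eq:cycles} proves \eqref{eq:goal}.
\end{proof}

\subsection{Fluctuations at fixed time}

\begin{proposition}\label{prop:static}
We have $\|\sD\|_{\gS^2}\lesssim\sigma$, and $\|\Ys-\Yc\|_p\lesssim p\sigma\sqrt{w(0)}+|\alpha_\lambda-\alpha_0|$ for $p\geq2$.
\end{proposition}

\begin{proof}
Let $\varrho_u=|u|^2-\E|u|^2=|u|^2-\lambda\rho_0$. Then
$$
 |\Ys-\Yc|\leq\|\varrho_\x-\varrho_u\|_w+\|\varrho_\phi-\varrho_u\|_w+\frac{|\alpha_\lambda-\alpha_0|}{2\sqrt{c_0}} .
$$
By \eqref{eq:jensen}, it suffices to show that $R_1=(\varrho_\x-\varrho_u)(f)$ and $R_2=(\varrho_\phi-\varrho_u)(f)$ have $L^p$ norm $O(p\sigma)$.

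The Laplace functional of the Poisson process, and $e^y-1-y\leq y^2$ for $|y|\leq1$, give
$$
 \E e^{R_1/(2\sigma)}=\E\exp\int\frac{|u|^2}\lambda\big(e^{\sqrt\tau f}-1-\sqrt\tau f\big)
 \leq\E e^{\tau\|u\|^2/\lambda}=\prod_q\frac1{1-\tau N_q}\leq\frac43 .
$$
The same holds for $-f$, so \eqref{eq:exp} gives $\|R_1\|_p\lesssim p\sigma$.

The variable $R_2=2\Re\langle u,f\chi\rangle+{:}\langle\chi,f\chi\rangle{:}$ is quadratic in Gaussians, and
$$
 \E R_2^2=2\tr(f\sC f\sD)+\tr(f\sD f\sD)\leq2\sum_{q,q'}|\langle e_q,fe_{q'}\rangle|^2\,\frac{\min\{\lambda,h(q')^{-1}\}}{h(q)} .
$$
Use $a\min\{\lambda,a'\}\leq a\min\{\lambda,a\}+a'\min\{\lambda,a'\}$ and $\sum_{q'}|\langle e_q,fe_{q'}\rangle|^2\leq1$. Then \eqref{eq:sigma} gives $\E R_2^2\lesssim\sigma^2$, and \eqref{eq:hyper} gives $\|R_2\|_p\lesssim p\sigma$. Finally, $\sD\leq\min\{\lambda,h^{-1}\}$ and \eqref{eq:sigma} give $\tr\sD^2\lesssim\sigma^2$.
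\end{proof}

\section{Convergence of the free energy and of the reduced density matrices}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:link}, $\Ys$ has the same law under $\sT_0$ and $\E$. Since $\E\Yc^2\lesssim\ga$, Propositions~\ref{prop:time} and~\ref{prop:static} with $p=2$ show that $\Ys^2$ and $\Yq^2$ also have mean $O(\ga)$. By Jensen's inequality,
$$
 z_*:=\min\{\zq,\zs,\zc\}\geq e^{-C\ga}.
$$
Fix $k\geq0$ and $L\geq1$, and take $p=2L\ga$. Then $z_*^{-1/p}\lesssim1$. The two propositions and \eqref{eq:overlap} therefore give a constant $C_*=C_*(c_0,k,L)$ such that
\begin{equation}\label{eq:input}
 \HS{\sT_k\big[(\sqrt p\,|\Yq-\Ys|)^p\big]}+\HS{\sS_k\big[(\sqrt p\,|\Ys-\Yc|)^p\big]}\leq(C_*\delta)^pz_* .
\end{equation}
Each assertion follows by inserting \eqref{eq:input} in Lemma~\ref{lem:stability}.

\smallskip\noindent\textbf{Step 1: Free energy.}
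Take $k=0$, $L=1$, $\theta=C_*\delta$ and $b=z_*$. The ratios $\zq/\zs$, $\zs/\zc$ and their inverses are at most $1+2\theta e^\theta\leq e^{2\theta}$. Hence
\begin{equation}\label{eq:ratios}
 |\log(\zq/\zs)|+|\log(\zs/\zc)|\lesssim\delta .
\end{equation}
Together with \eqref{eq:quantum}, \eqref{eq:classical} and $|\kappa_\lambda-\kappa_0|\lesssim\delta$, this proves \eqref{eq:FE}. From now on $\delta\leq1$, so $\zq\asymp\zs\asymp\zc$.

\smallskip\noindent\textbf{Step 2: Size of the density matrices.}
Take $\theta=C_*$ and $b=\delta^Lz_*$, which is allowed because $p\geq L$. Using Lemma~\ref{lem:link} to pass from $\sT_k$ to $\sS_k$, we get
\begin{equation}\label{eq:size}
 \HS{\sT_k[e^{-\Yq^2}]}\lesssim\HS{\sT_k[e^{-\Ys^2}]}+b\leq\HS{\sS_k[e^{-\Ys^2}]}+b
 \lesssim\zc\Big(\HS{\gamma^{(k)}_{\nu_0}}+\delta^L\Big).
\end{equation}
Dividing by $\zq$ proves \eqref{eq:moment}.

\smallskip\noindent\textbf{Step 3: Difference of the density matrices.}
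Take $L=1$, $\theta=C_*\delta$ and $b=z_*$. By Lemma~\ref{lem:stability} and \eqref{eq:size}, the two outer differences in \eqref{eq:chain} have norm $\lesssim\delta\zc(1+\|\gamma^{(k)}_{\nu_0}\|_{\gS^2})$. So does the middle one, by Lemma~\ref{lem:link} and $\|\sD\|_{\gS^2}\lesssim\sigma\lesssim\delta$; here we use $w(0)\geq2c_0$. Thus
$$
 \HS{\zq\,k!\lambda^k\Gamma_\lambda^{(k)}-\zc\gamma^{(k)}_{\nu_0}}\lesssim\delta\zc\Big(1+\HS{\gamma^{(k)}_{\nu_0}}\Big).
$$
Since $|\zc/\zq-1|\lesssim\delta$ by \eqref{eq:ratios}, this proves \eqref{eq:HS}.
\end{proof}

\appendix
\section{Classical Hartree correlations}\label{app}

We prove Proposition~\ref{prop:classical}. Write $\ell=\log(2/\eps)$. Constants may depend on $v$ and $m$.

\subsection{Two dimensions}
Let $p=1+E+\alpha_0^2\lesssim\ell^2$. The probability density $F=e^{-\Yc^2}/\zc$ is at most $e^{Cp}$. By \eqref{eq:overlap} and Jensen's inequality,
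$$
 \HS{\gamma^{(k)}_{\nu_\eps}}^2\leq\big(\E[FF'|Q|^{2kp}]\big)^{1/p}\lesssim\|Q\|_{2kp}^{2k}\lesssim_k\ell^{4k}.
$$

\subsection{Three dimensions}
A bound uniform in $\eps$ is deduced in \cite[Appendix~C]{Lia26} from the stochastic PDE estimates of \cite{NZZ25}. A reader who accepts that input may stop here. We avoid it by using the change of drift of \cite{BG20}. Because powers of $\ell$ may be lost, we need neither paraproducts nor any cancellation involving $b_\eps$.

Recall that $w\geq0$, $\int w=1$ and $0\leq\widehat w\leq1$. Call a random variable $\Xi\geq0$ \emph{tame} if $\|\Xi\|_p\leq C_p\ell^C$ for all $p<\infty$, with $C$ independent of $p$. Sums, products and positive powers of tame variables are tame.

\smallskip\noindent\textbf{Step 1: A cutoff.}
Let $P=\mathbf 1_{\{h\leq\eps^{-18}\}}$, $X=P\phi$ and $Y_P=\||X|^2-\E|X|^2-\alpha_0\|_w$. The bound on $R_2$ in Proposition~\ref{prop:static} used only that $\sC$ and $\sD$ are nonnegative Fourier multipliers with sum $h^{-1}$ and $\sD\leq\lambda$. Applied with $\sC=Ph^{-1}$ and $\eps^{18}$ in place of $\lambda$, it gives $\|Y_P-\Yc\|_p\lesssim p\eps^3$.

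By Jensen's inequality, $\zc$ and $z_P=\E e^{-Y_P^2}$ are at least $e^{-C\eps^{-2}}$. So Lemma~\ref{lem:stability} applies with $p=2\eps^{-2}$, $\theta=O_k(1)$ and $b=\min\{\zc,z_P\}$. It yields $z_P\asymp\zc$ and
$$
 \HS{\gamma^{(k)}_{\nu_\eps}}^2\lesssim_k1+z_P^{-2}\HS{\sS_k[e^{-Y_P^2}]}^2=1+\widetilde\E|Q|^{2k}\lesssim_k1+\widetilde\E|\langle X,X'\rangle|^{2k}.
$$
Here $\widetilde\E$ weights each of the two copies by $e^{-Y_P^2}/z_P$. The last step holds because the high modes are independent of these weights. It now suffices to prove
\begin{equation}\label{eq:laplace}
 \log\widetilde\E\,e^{|\langle X,X'\rangle|}\lesssim\ell^C .
\end{equation}

\smallskip\noindent\textbf{Step 2: The variational formula.}
Let $c(q)$ be the symbol of $Ph^{-1}$. Comparison with integrals gives
\begin{equation}\label{eq:sums}
 (c*c)(q)\lesssim\langle q\rangle^{-1},\qquad\sup_{y\in\R^3}\sum_qc(q)\langle q-y\rangle^{-1}\lesssim\ell .
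\end{equation}
By Wick's theorem, $Y_P^2$ differs by a constant from the centered polynomial
$$
 V(X)=\frac12\iint w(x-y)\,{:}|X(x)|^2|X(y)|^2{:}\dd x\dd y+{:}\langle X,rX\rangle{:}\,,
$$
where $r$ is the multiplier $(2\pi)^{-3}c*\widehat w-\alpha_0$. The term $a_\eps$ cancels in $r(0)$ up to an error $\eps^{18}w(0)$, so $|r(0)|\lesssim\ell$. Since $|\nabla_y\widehat v(\eps y)|\lesssim\langle y\rangle^{-1}$, \eqref{eq:sums} gives $|r(q)|\lesssim\ell\langle q\rangle$.

For $U$ in the finite-dimensional space $\operatorname{Ran}P$, Taylor expansion gives
\begin{gather*}
 V(X+U)=V(X)+DV(X)U+\mathcal R+\big\||U|^2\big\|_w^2,\\
 \mathcal R=A(U,U)+\langle U,rU\rangle+2\Re\int(w*|U|^2)\,\overline U X .
\end{gather*}
The real symmetric bilinear form $A$ comes from the quartic part of $V$. Explicitly, $A(U,U)$ is an average, with weight $w(a)\dd a$, of a sum of six terms $\frac12\int{:}X^\sharp X^\sharp{:}\,U^\sharp U^\sharp$. Each $\sharp$ denotes a possible complex conjugation and a possible translation by $a$.

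Realize $X$ as the value at time $1$ of a Brownian motion $X_t$ with covariance $tPh^{-1}$. We use the Bou\'e--Dupuis formula \cite{BD98} in the form \cite[Theorem~1.1]{HW22}: if $F(X)$ and $e^{-F(X)}$ are integrable, then
\begin{equation}\label{eq:BD}
 -\log\E e^{-F(X)}=\inf\E\Big[F(X+U)+\int_0^1\|\dot U_t\|_{H^1}^2\dd t\Big],\qquad U=\int_0^1\dot U_t\dd t .
\end{equation}
The infimum is over progressively measurable square-integrable drifts $\dot U$, and $\|U\|_{H^s}=\|h^{s/2}U\|_{L^2}$.

With Wick ordering relative to the law of $X_t$, the process
$$
 M_t=Ph^{-1}\big({:}(w*|X_t|^2)X_t{:}+rX_t\big)
$$
is a martingale, and $DV(X)U=2\Re\langle M_1,hU\rangle$. Hence $\E[DV(X)U]=2\Re\E\int_0^1\langle M_t,h\dot U_t\rangle\dd t$. Put $\mathfrak c=\E\int_0^1\|M_t\|_{H^1}^2\dd t$. If $\E\|U\|_{L^2}^4<\infty$, completing the square gives
\begin{equation}\label{eq:square}
 \E\Big[V(X+U)+\int_0^1\|\dot U_t\|_{H^1}^2\dd t\Big]
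 =-\mathfrak c+\E\Big[\int_0^1\|\dot U_t+M_t\|_{H^1}^2\dd t+\big\||U|^2\big\|_w^2+\mathcal R\Big].
\end{equation}
Set $\Upsilon=\int_0^1M_t\dd t$, $\Psi=U+\Upsilon$ and $\mathcal E=1+\|\Psi\|_{H^1}^2+\||U|^2\|_w^2$. The last bracket in \eqref{eq:square} is at least $\mathcal E-1+\mathcal R$, with equality for $\dot U=-M$.

\smallskip\noindent\textbf{Step 3: Gaussian estimates.}
By \eqref{eq:sums},
$$
 \E|\langle e_q,\Upsilon\rangle|^2\lesssim c(q)^2\big((c*c*c)(q)+r(q)^2c(q)\big)\lesssim\ell^2c(q)^2 .
$$
Together with translation invariance and \eqref{eq:hyper}, this shows that $\|\Upsilon\|_{H^{1/2}}$ and $\|\Upsilon\|_{L^4}$ are tame. So are $\|X\|_{H^{-1/2}}$ and $|\langle X,X'\rangle|$.

Let $\Delta_j$ be the Littlewood--Paley blocks and put $\{\Theta\}_s=\sum_j2^{-js}\|\Delta_j\Theta\|_{L^\infty}$. Take $(\Theta,s)=(X,\frac12)$ or $({:}X^\sharp X^\sharp{:},1)$. Then only $O(\ell)$ blocks are nonzero, and $\E|\Delta_j\Theta(x)|^2\lesssim2^{2js}$ by \eqref{eq:sums}. Bernstein's inequality and \eqref{eq:hyper}, both with exponent $p+\ell$, bound the $L^p$ norm of $\|\Delta_j\Theta\|_{L^\infty}$ by $C(p+\ell)2^{js}$. So $\{\Theta\}_s$ is tame, uniformly in the translation $a$.

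Define $B\in\operatorname{Ran}P$ by $A(\psi,\Upsilon)=\Re\langle\psi,B\rangle$ for all $\psi\in\operatorname{Ran}P$. We claim that
\begin{equation}\label{eq:graphs}
 |\E A(\Upsilon,\Upsilon)|+\E\langle B,h^{-1}B\rangle\lesssim\ell^C .
\end{equation}
By \eqref{eq:hyper}, $\|B\|_{H^{-1}}$ is then tame.

Wick's theorem in Fourier variables writes the two expectations as time integrals of finitely many Feynman graphs. There is one vertex for each $A$ and each $\Upsilon$, so the graphs have three and four vertices, respectively. They are connected, because the explicit factors $Ph^{-1}$ link the vertices in a chain. By Wick ordering, no line joins a vertex to itself. Momentum is conserved, and a line of momentum $q$ contributes at most $c(q)$. A vertex has either four lines and a bounded factor, or two lines and a factor $O(\ell\langle q\rangle)$.

Replace all factors by these upper bounds and return to position space. A chain of lines through $j\geq1$ two-valent vertices has symbol $c^{j+1}(\ell\langle q\rangle)^j$, whose sum is $O(\ell^{j+1})$. Its kernel is therefore bounded by $C\ell^{j+1}$. Each remaining line joins two four-valent vertices and carries the kernel $G$ of $Ph^{-1}$. By the Hausdorff--Young inequality, $\|G\|_{L^3}\lesssim(\sum_qc(q)^{3/2})^{2/3}\lesssim\ell$.

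Any $j$ vertices span at most $3(j-1)$ of the remaining lines. For $j\geq3$ this follows from $2j\leq3(j-1)$. For $j=2$, four lines would disconnect the pair from the rest of the graph. By \cite{NW64}, a multigraph with this property is a union of three forests. The product of the kernels along a forest with $i$ lines has $L^3$ norm $\lesssim\|G\|_{L^3}^i$. H\"older's inequality now proves \eqref{eq:graphs}.

\smallskip\noindent\textbf{Step 4: The remainder.}
Below, $\Xi$ denotes tame variables that do not depend on the drift. We show that
\begin{equation}\label{eq:remainder}
 |\mathcal R-A(\Upsilon,\Upsilon)|\leq\Xi\,\mathcal E^{7/8}.
\end{equation}
The zero mode gives $\|U\|_{L^2}\lesssim\mathcal E^{1/4}$. Hence $\|\Psi\|_{L^2}\leq\Xi\,\mathcal E^{1/4}$, and
\begin{equation}\label{eq:half}
 \|U\|_{H^{1/2}}\leq\|\Upsilon\|_{H^{1/2}}+\|\Psi\|_{H^1}^{1/2}\|\Psi\|_{L^2}^{1/2}\leq\Xi\,\mathcal E^{3/8}.
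\end{equation}
In particular, $|\langle U,rU\rangle|\leq\Xi\,\mathcal E^{3/4}$. Next, $A(U,U)-A(\Upsilon,\Upsilon)=A(\Psi,\Psi)-2\Re\langle\Psi,B\rangle$, and $|\langle\Psi,B\rangle|\leq\Xi\,\mathcal E^{1/2}$.

For the last two terms, put $[F]_s=\|F\|_{L^1}+\sup_y|y|^{-s}\|F(\cdot+y)-F\|_{L^1}$ for $0<s\leq1$. Then $\|\Delta_jF\|_{L^1}\lesssim2^{-js}[F]_s$, and hence $|\int\Theta F|\lesssim\{\Theta\}_s[F]_s$. Since $[\Psi^\sharp\Psi^\sharp]_1\lesssim\|\Psi\|_{H^1}\|\Psi\|_{L^2}$, we get $|A(\Psi,\Psi)|\leq\Xi\,\mathcal E^{3/4}$.

Finally, let $F=(w*|U|^2)\overline U$, $U_y=U(\cdot+y)$ and $J=\||U|^2\|_w$. We have $\|w*|U|^2\|_{L^2}^2\leq2J^2$ and $(w*|U|)^2\leq w*|U|^2$. The Cauchy--Schwarz inequality for $\|\cdot\|_w$ gives $\int|U_y|^2\,w*|U|^2\leq2J^2$ for every $y$. Therefore
$$
 \|F(\cdot+y)-F\|_{L^1}\leq\int\Big(w*|U_y|^2+(|U|+|U_y|)\,w*|U|\Big)|U_y-U|\lesssim J\,\|U_y-U\|_{L^2}.
$$
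Also $\|F\|_{L^1}\lesssim J\|U\|_{L^2}$. So $[F]_{1/2}\lesssim J\|U\|_{H^{1/2}}$, and $|\int XF|\leq\Xi\,\mathcal E^{7/8}$. This proves \eqref{eq:remainder}.

\smallskip\noindent\textbf{Step 5: Conclusion.}
For $\dot U=-M$ we have $\Psi=0$, and $\mathcal E\leq1+\|\Upsilon\|_{L^4}^4$ is tame. So \eqref{eq:BD}--\eqref{eq:remainder} give
\begin{equation}\label{eq:upper}
 -\log\E e^{-V(X)}\leq-\mathfrak c+C\ell^C .
\end{equation}
Now apply \eqref{eq:BD} to the pair $(X,X')$ and $F=V(X)+V(X')-|\langle X,X'\rangle|$. This $F$ is bounded below and grows quartically, so drifts of finite cost have $\E(\|U\|_{L^2}^4+\|U'\|_{L^2}^4)<\infty$. Both $M$ and $M'$ are martingales in the joint filtration, so \eqref{eq:square} holds for each copy. Pairing $H^{-1/2}$ with $H^{1/2}$ in the mixed terms and using \eqref{eq:half}, we get
$$
 |\langle X+U,X'+U'\rangle|\leq\Xi\,(\mathcal E+\mathcal E')^{1/2}.
$$
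By \eqref{eq:graphs}, \eqref{eq:remainder} and $\Xi\,t^{7/8}\leq t+\Xi^8$,
$$
 -\log\E e^{-F}\geq-2\mathfrak c-C\ell^C+\inf\E\big[\mathcal E+\mathcal E'-\Xi(\mathcal E+\mathcal E')^{7/8}\big]\geq-2\mathfrak c-C'\ell^{C'} .
$$
Subtracting this from twice \eqref{eq:upper} cancels $\mathfrak c$ and gives \eqref{eq:laplace}. This completes the proof of Proposition~\ref{prop:classical}.\qed

\end{document}
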